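\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{{\diamond}}
\newcommand{\wt}{\operatorname{wt}}

\title{A sharp criterion for the strict ergodicity of permutative lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a minimal subshift with complexity $p(n)$, and let $\eps_n$ be the least mass that a given invariant measure assigns to a word of length $n$. We show that if $\sum n\eps_n/p(n)=\infty$, then $Y$ and all minimal subsets of its permutative lifts are uniquely ergodic. The minimality criteria of Kang and J\"ager then characterise strict ergodicity. The hypothesis holds whenever $\sum n\eps_n^2=\infty$, which is strictly weaker than Boshernitzan's condition. This threshold is optimal. For every non-increasing positive sequence with $\sum na_n^2<\infty$, we construct a strictly ergodic subshift with $\eps_n\geq a_n$ for large $n$, all of whose permutative lifts are minimal and have as many ergodic measures as there are points in a fibre.
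\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and overview}
The preimage of a subshift under a permutative sliding block code is a finite-to-one extension \cite{Hed69}, called a \emph{permutative lift}. Kang and J\"ager \cite{KJ26} asked when such a lift inherits minimality and unique ergodicity. They characterised minimality in terms of return permutations \cite[Theorem 1.5]{KJ26}. A related criterion for skew products with finite groups appears in \cite{BGN24}. Concerning unique ergodicity, they gave a reformulation by uniform frequencies and proved that a two-parameter family of codes lifts the noble means subshifts to strictly ergodic systems. They also found a code and a regular Toeplitz subshift for which the lift is minimal but not uniquely ergodic. This phenomenon goes back to Furstenberg \cite{Fur61} and, for finite extensions, to Veech \cite{Vee69}. It leads to two questions.
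\begin{itemize}
\item For which subshifts do the minimality criteria already imply strict ergodicity of the lift?
\item At what point does this implication break down?
\end{itemize}

A positive answer for primitive substitutions is announced in \cite{KJ26}. More generally, linear recurrence passes to the minimal subsets of finite skew products \cite{Bru26,BGK26}. The most general result known to us is due to Berth\'e, Goulet-Ouellet, Karimov, Perrin and Vahanwala \cite{BGK26}. They show that finite-state transducers preserve Boshernitzan's condition
\begin{equation}\tag{B}\label{B}
\limsup_{n\to\infty}\ n\eps_n\ >\ 0,
\end{equation}
where $\eps_n$ is the least mass of a word of length $n$. For minimal subshifts, \eqref{B} implies unique ergodicity \cite{Bos92}.

We replace \eqref{B} by the divergence of a series, and we determine exactly which lower bounds on $\eps_n$ force minimal lifts to be uniquely ergodic. There is a precedent for translation surfaces. Extending criteria of Masur and of Cheung and Eskin, Trevi\~no \cite{Tre14} deduced unique ergodicity from the divergence of the integral of the squared systole along the Teichm\"uller geodesic (see also \cite{CT17}). Our condition may be viewed as a symbolic counterpart of his. It applies to arbitrary minimal subshifts, and its proof uses no geometry.

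\subsection{Presentation of the main results}
We use the notation of \cite{KJ26}. Let $\cA_\kappa=\{0,\dots,\kappa-1\}$ with $\kappa\geq2$, and let $\sigma$ be the left shift. For a subshift $Y$, let $\cW(Y)$ be its set of words, $\cW_n(Y)$ the set of those of length $n$, and $p_Y(n)=\#\cW_n(Y)$. All measures are Borel probability measures. Given an invariant measure $\mu$ on $Y$, put
\[
\eps_n(\mu)\ =\ \min_{w\in\cW_n(Y)}\mu([w]),\qquad\text{where } [w]=\{y\mid y_{[0,|w|-1]}=w\}.
\]
If $Y$ is uniquely ergodic, we also write $\eps_n(Y)$.

Let $\cF(\kappa,\ell)$ be the set of maps $h:\cA_\kappa^\ell\to\cA_\kappa$, and let $\eta_h(x)_n=h(x_{[n,n+\ell-1]})$. The code $h$ is \emph{permutative} if $a\mapsto h(ua)$ and $a\mapsto h(au)$ are bijective for every $u\in\cA_\kappa^{\ell-1}$. In this case, each word $w$ has a unique preimage $\xi^u(w)$ of length $|w|+\ell-1$ that starts with $u$. Denote its last $\ell-1$ letters by $\Phi_w(u)$. Then $\Phi_w$ is a permutation of $\cA_\kappa^{\ell-1}$, and the \emph{return permutations} of $w\in\cW(Y)$ are the elements of
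\[
\cR(w)\ =\ \{\Phi_{wv}\mid wvw\in\cW(Y)\}.
\]
A set of permutations is called \emph{transitive} if it generates a transitive group.

\begin{thm}\label{t:main}
Let $Y\subseteq\cA_\kappa^\Z$ be a minimal subshift with an invariant measure $\mu$ such that
\begin{equation}\tag{D}\label{D}
\sum_{n=1}^\infty\frac{n\,\eps_n(\mu)}{p_Y(n)}\ =\ \infty .
\end{equation}
Let $h\in\cF(\kappa,\ell)$ be permutative and $X=\eta_h^{-1}(Y)$. Then every minimal subset of $X$ is uniquely ergodic, and the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is strictly ergodic;
\item[(ii)] $X$ is uniquely ergodic;
\item[(iii)] $X$ is minimal;
\item[(iv)] $\cR(w)$ is transitive for every $w\in\cW(Y)$;
\item[(v)] $\cR(w)$ is transitive for arbitrarily long words $w\in\cW(Y)$.
\end{itemize}
\end{thm}

Since $p_Y(n)\eps_n(\mu)\leq1$, condition \eqref{D} follows from
\begin{equation}\label{e:square}
\sum_n n\,\eps_n(\mu)^2=\infty .
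\end{equation}
If $Y$ has \emph{linear complexity}, that is, $p_Y(n)=O(n)$, then it already follows from
\begin{equation}\label{e:linear}
\sum_n \eps_n(\mu)=\infty .
\end{equation}
Both \eqref{e:square} and \eqref{e:linear} are strictly weaker than \eqref{B}, as we show in Section~\ref{s:applications}. The core of Theorem~\ref{t:main} is therefore the following strengthening of Boshernitzan's theorem.

\begin{thm}\label{t:criterion}
A minimal subshift with an invariant measure satisfying \eqref{D} is uniquely ergodic.
\end{thm}

Recall that $Y$ is \emph{dendric} if, for each $w\in\cW(Y)$, the pairs $(a,b)$ with $awb\in\cW(Y)$ are the edges of a tree on the disjoint union of the left and the right extensions of $w$. Sturmian and Arnoux--Rauzy subshifts are examples.

\begin{cor}\label{c:dendric}
Let $Y\subseteq\cA_\kappa^\Z$ be a minimal dendric subshift with an invariant measure satisfying \eqref{e:linear}, and let $h\in\cF(\kappa,\ell)$ be permutative. Then $\eta_h^{-1}(Y)$ is strictly ergodic if and only if $\{\Phi_a\mid a\in\cW_1(Y)\}$ is transitive. This is always the case if all letters of $\cA_\kappa$ occur in $Y$.
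\end{cor}

This contains the result on noble means subshifts in \cite[Theorem 1.6]{KJ26}. The Sturmian case also follows from \cite{BGK26}.

A lift of a uniquely ergodic subshift has at most $\kappa^{\ell-1}$ ergodic measures, this being the cardinality of the fibres. The next theorem shows that minimal lifts attain this bound as soon as the series in \eqref{e:square} is allowed to converge.

\begin{thm}\label{t:sharp}
Let $\kappa\geq2$, and let $(a_n)$ be a non-increasing sequence of positive numbers with $\sum_n na_n^2<\infty$.
\begin{itemize}
\item[(a)] There is a strictly ergodic subshift $Y\subseteq\cA_\kappa^\Z$, with $\eps_n(Y)\geq a_n$ for all large $n$, such that for all $\ell\geq2$ and all permutative $h\in\cF(\kappa,\ell)$ the lift $\eta_h^{-1}(Y)$ is minimal and has exactly $\kappa^{\ell-1}$ ergodic measures.
\item[(b)] If the conclusion is required only for one given $\ell$, then $Y$ can be chosen to be a regular Toeplitz subshift.
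\end{itemize}
\end{thm}

In particular, the behaviour found for one code in \cite[Theorem 1.9(e)]{KJ26} occurs for all codes with $\ell\geq2$. Theorems~\ref{t:main} and \ref{t:sharp} together give a dichotomy, which turns out not to depend on the code.

\begin{cor}\label{c:dichotomy}
Let $h\in\cF(\kappa,\ell)$ be permutative, $\ell\geq2$, and let $(a_n)$ be positive and non-increasing. The following are equivalent:
\begin{itemize}
\item[(i)] $\sum_n na_n^2=\infty$;
\item[(ii)] whenever $Y\subseteq\cA_\kappa^\Z$ is strictly ergodic, $\eps_n(Y)\geq a_n$ for all large $n$ and $\eta_h^{-1}(Y)$ is minimal, the lift $\eta_h^{-1}(Y)$ is uniquely ergodic.
\end{itemize}
\end{cor}

Thus the bound $\eps_n\geq 1/(n(\log n)^\beta)$ suffices exactly when $\beta\leq1/2$. Under linear complexity it suffices for $\beta\leq1$, by \eqref{e:linear}. For this class we do not obtain a dichotomy for arbitrary sequences, but the exponent is again optimal.

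\begin{thm}\label{t:sharp_linear}
Let $\kappa,\ell\geq2$ and $\beta>1$. There is a regular Toeplitz subshift $Y\subseteq\cA_\kappa^\Z$ of linear complexity, with $\eps_n(Y)\geq1/(n(\log n)^\beta)$ for all large $n$, whose lift under every permutative $h\in\cF(\kappa,\ell)$ is minimal and has exactly $\kappa^{\ell-1}$ ergodic measures.
\end{thm}

Section~\ref{s:prelim} collects the facts we use from the literature. In Section~\ref{s:ue} we prove Theorems~\ref{t:criterion} and \ref{t:main} and give applications. Section~\ref{s:examples} develops a Toeplitz construction from which Theorems~\ref{t:sharp} and \ref{t:sharp_linear} both follow.

\section{Preliminaries}\label{s:prelim}

\subsection{Subshifts}
An invariant measure $\mu$ on a minimal subshift $Y$ has full support, so $\eps_n(\mu)$ is positive. It is non-increasing in $n$. Any positive non-increasing sequence $(a_n)$ satisfies
\begin{equation}\label{e:condensation}
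n^2a_n^2\ \leq\ 4\sum_{n/2<i\leq n}i\,a_i^2 .
\end{equation}

For $v\in\cW_{n+1}(Y)$, let $v^-$ and $v^+$ be its prefix and its suffix of length $n$. The \emph{Rauzy graph} of order $n$ has vertex set $\cW_n(Y)$ and an edge from $v^-$ to $v^+$ for each such $v$. It is strongly connected if $Y$ is minimal. If $Y$ is infinite, then $p_Y$ is strictly increasing.

A non-periodic sequence is \emph{Toeplitz} if each position belongs to a residue class along which the sequence is constant. It is \emph{regular} if, for suitable $P$, the residue classes modulo $P$ along which it is constant have total density arbitrarily close to $1$. The orbit closure of such a sequence, a \emph{regular Toeplitz subshift}, is strictly ergodic \cite{JK69}.

\subsection{Permutative lifts}
The following statements are Proposition 1.2, Lemma 3.2, Theorem 1.3, Proposition 5.1, Corollary 4.2 and Theorem 1.5 of \cite{KJ26}, in this order.

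\begin{prop}[\cite{KJ26}]\label{p:KJ}
Let $h\in\cF(\kappa,\ell)$ be permutative, $Y\subseteq\cA_\kappa^\Z$ a subshift and $X=\eta_h^{-1}(Y)$.
\begin{itemize}
\item[(a)] We have $\Phi_{wv}=\Phi_v\circ\Phi_w$. For fixed $w$ and $u$, the map $v\mapsto\Phi_{wv}(u)$ is a bijection of $\cA_\kappa^{\ell-1}$.
\item[(b)] $(X,\sigma)$ is conjugate to the map $T(y,u)=(\sigma y,\Phi_{y_0}(u))$ on $Y\times\cA_\kappa^{\ell-1}$.
\item[(c)] For each invariant measure $\mu$ on $Y$ there is an invariant measure $\mu_X$ on $X$ with $\mu_X([\xi^u(w)])=\kappa^{1-\ell}\mu([w])$ for all $u$ and all $w\in\cW(Y)$.
\item[(d)] If $Y$ is minimal, then $X$ is a disjoint union of finitely many minimal sets, and conditions (iii)--(v) of Theorem~\ref{t:main} are equivalent.
\end{itemize}
\end{prop}

\section{Unique ergodicity}\label{s:ue}

\subsection{Unique ergodicity via a divergent series}
Suppose that $E$ is a non-trivial invariant set. Its conditional probability, given a word of length $n$, has to pass from almost $0$ to almost $1$ along the Rauzy graph, and it can change only at branching vertices. This bounds the increments of a bounded martingale from below. Counting branching vertices by the increments of the complexity is a classical device, used for instance in \cite{Bos84}.

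\begin{proof}[\textbf{Proof of Theorem~\ref{t:criterion}}]
Let $Y$ be minimal and not uniquely ergodic, hence infinite, and let $\mu$ be an invariant measure. We show that the series in \eqref{D} converges. Replacing $\mu$ by its average with a different invariant measure lowers $\eps_n=\eps_n(\mu)$ by a factor of at most $2$. We may therefore assume that $\mu$ is not ergodic. Choose an invariant Borel set $E$ with $0<\mu(E)<1$, and put
\[
F(w)=\frac{\mu(E\cap[w])}{\mu([w])},\qquad
A_n=\sum_{w\in\cW_n(Y)}\mu([w])F(w)^2\ \leq\ 1 .
\]
For a finite interval $I\subset\Z$, let $f_I(y)=F(y_I)$. As $E$ and $\mu$ are invariant, $f_I$ is the conditional expectation of $\mathbf 1_E$ given the coordinates in $I$, and $\|f_I\|_2^2=A_{|I|}$. By orthogonality,
\[
\|f_{[0,n]}-f_{[0,n-1]}\|_2^2\ =\ \|f_{[0,n]}-f_{[1,n]}\|_2^2\ =\ A_{n+1}-A_n .
\]
Consequently,
\begin{equation}\label{e:energy}
\sum_{v\in\cW_{n+1}(Y)}\ \sum_{\pm}\ |F(v)-F(v^\pm)|^2\ \leq\ \frac{2(A_{n+1}-A_n)}{\eps_{n+1}} .
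\end{equation}

The quantity $\|\mathbf 1_E-f_I\|_2^2=\mu(E)-A_{|I|}$ is non-increasing in $|I|$. It tends to $0$, by martingale convergence along the intervals $[-n,n]$. Hence, for all large $n$, there are $w,w'\in\cW_n(Y)$ with $F(w)\leq1/4$ and $F(w')\geq3/4$. A shortest path from $w$ to $w'$ in the Rauzy graph uses no edge twice, so
\begin{equation}\label{e:variation}
\sum_{v\in\cW_{n+1}(Y)}\ \sum_{\pm}\ |F(v)-F(v^\pm)|\ \geq\ \frac12 .
\end{equation}

Let $s(n)=p_Y(n+1)-p_Y(n)\geq1$. If $v$ is the only right extension of $v^-$, then $F(v)=F(v^-)$. A word with $d\geq2$ right extensions contributes $d-1\geq d/2$ to $s(n)$. Thus $F(v)\neq F(v^-)$ for at most $2s(n)$ words $v$. By invariance, the same argument applies to left extensions and $v^+$. The sum in \eqref{e:variation} therefore has at most $4s(n)$ non-zero terms. The Cauchy--Schwarz inequality and \eqref{e:energy} now give
\[
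\frac{\eps_{n+1}}{s(n)}\ \leq\ 32\,(A_{n+1}-A_n)
\]
for all large $n$. It follows that $\sum_n\eps_{n+1}/s(n)<\infty$.

Finally, $\sum_{n=N}^{2N-1}s(n)\leq p_Y(2N)$. Using Cauchy--Schwarz once more, together with the monotonicity of $\eps_n$ and $p_Y(n)$, we obtain
\[
\sum_{n=N}^{2N-1}\frac{\eps_{n+1}}{s(n)}\ \geq\ \frac{N^2\eps_{2N}}{p_Y(2N)}\ \geq\ \frac18\sum_{n=2N}^{4N-1}\frac{n\,\eps_n}{p_Y(n)} .
\]
Summing over $N=1,2,4,\dots$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:main}}]
By Proposition~\ref{p:KJ}(d), $X$ is a finite disjoint union of minimal sets. By compactness, no sufficiently long word occurs in two of them. Let $M$ be one of these sets, let $n$ be large and let $v\in\cW_n(M)$. Then $[v]\cap X\subseteq M$, and $v=\xi^u(w)$ for some $u$ and some $w\in\cW_{n-\ell+1}(Y)$. By Proposition~\ref{p:KJ}(c), we have $\mu_X(M)>0$, and the normalised restriction $\mu_M$ of $\mu_X$ to $M$ satisfies
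\[
\eps_n(\mu_M)\ \geq\ \kappa^{1-\ell}\eps_n(\mu).
\]
Moreover, $p_M(n)\leq\kappa^{\ell-1}p_Y(n)$. Hence $M$ and $\mu_M$ satisfy \eqref{D}, and $M$ is uniquely ergodic by Theorem~\ref{t:criterion}. The ergodic measures of $X$ thus correspond bijectively to its minimal subsets, so (i)--(iii) are equivalent. Proposition~\ref{p:KJ}(d) supplies the remaining equivalences.
\end{proof}

\subsection{Applications}\label{s:applications}

\begin{proof}[\textbf{Proof of Corollary~\ref{c:dendric}}]
A \emph{return word} to $w$ is a word $r$ such that $rw\in\cW(Y)$ starts with $w$ and contains $w$ exactly twice. A minimal dendric subshift has complexity $(p_Y(1)-1)n+1$, and the return words to any of its words form a basis of the free group on $\cW_1(Y)$ \cite{BDD15}. In particular, \eqref{D} holds.

Given a return word $r$ to $w$, choose $v$ with $rwvw\in\cW(Y)$. Then $\Phi_{wv}$ and $\Phi_{rwv}$ belong to $\cR(w)$, and $\Phi_r=\Phi_{wv}^{-1}\circ\Phi_{rwv}$. Hence $\cR(w)$ generates the same group as $\{\Phi_a\mid a\in\cW_1(Y)\}$, and Theorem~\ref{t:main} gives the equivalence. The last assertion follows from Proposition~\ref{p:KJ}(a).
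\end{proof}

By \eqref{e:condensation}, condition \eqref{B} implies \eqref{e:square}. It implies \eqref{e:linear} because $\sum_{n/2<i\leq n}\eps_i\geq n\eps_n/2$. To see that the converses fail, we revisit the examples in the proof of \cite[Theorem 6.14]{KJ26}. Given integers $q_k\geq6$, let
\[
w^{(1)}=11000,\qquad w^{(k+1)}=(w^{(k)}0)^{q_k-3}\,w^{(k)}1\,w^{(k)}1\,w^{(k)} .
\]
It is shown there that these words generate a regular Toeplitz subshift $Y$, whose lift $X$ under $h(ab)=b-a\bmod 2$ is minimal. On this family our criterion is exact.

\begin{prop}\label{p:family}
The subshift $Y$ has linear complexity, and
\[
X\text{ is uniquely ergodic}\iff\sum_n\eps_n(Y)=\infty\iff\sum_k\frac1{q_k}=\infty .
\]
For $q_k=\lceil\sqrt k\rceil+5$, it satisfies \eqref{e:square} and \eqref{e:linear}, but not \eqref{B}.
\end{prop}

\begin{proof}
Let $\lambda_k=|w^{(k)}|+1$, so that $\lambda_{k+1}=q_k\lambda_k$. Each $y\in Y$ consists of copies of $w^{(k)}$ separated by single letters, the \emph{$k$-separators}. These form a concatenation of blocks $0^{q_k-3}11c$, where the letters $c$ are the $(k+1)$-separators. The word $w^{(k)}$ has no other occurrences. This follows by induction, by locating $110$ in $y$ and then $011$ among the $k$-separators.

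Let $\lambda_k<n\leq\lambda_{k+1}$ and $t=\lceil n/\lambda_k\rceil\leq q_k$. A word of length $n$ is determined by the position of the next $k$-separator and by $t$ consecutive $k$-separators. The latter form a subword of $0^{q_k-3}11c\,0^{q_k-3}11$ for some $c\in\{0,1\}$, and this word has at most five ones. So $p_Y(n)\leq2\lambda_k(5t+1)\leq22n$.

Every word of length $\lambda_k$ occurs in $w^{(k+1)}$, whence $\lambda_k\eps_{\lambda_k}(Y)\geq1/q_k$. Thus $\sum1/q_k=\infty$ implies \eqref{e:linear}, which implies unique ergodicity of $X$ by Theorem~\ref{t:main}.

If $\sum1/q_k<\infty$, we argue as in \cite{KJ26}. Each $w^{(k)}$ has an even number of ones, and exactly one of its $q_k$ copies in $w^{(k+1)}$ is preceded by an odd number of ones. So the numbers of occurrences of $\xi^0(w^{(1)})$ and $\xi^1(w^{(1)})$ in $\xi^0(w^{(k)})$ differ by $\prod_{i<k}(q_i-2)$, which is at least a fixed positive multiple of $\lambda_k$. As $\mu_X$ gives the two words equal mass, $X$ is not uniquely ergodic.

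Finally, let $q_k=\lceil\sqrt k\rceil+5$. Then $\sum q_k^{-2}=\infty$, which gives \eqref{e:square} by \eqref{e:condensation}. The word $1w^{(k)}1w^{(k)}1$ can only end at a $(k+1)$-separator equal to $1$, so its mass is at most $3/\lambda_{k+2}$. Hence $n\eps_n(Y)\leq6/q_{k+1}$ for $2\lambda_k<n\leq2\lambda_{k+1}$, and \eqref{B} fails.
\end{proof}

\section{Minimal lifts with many ergodic measures}\label{s:examples}

As in \cite{Fur61,Vee69}, we arrange that the cocycle of a minimal skew product is a measurable coboundary. The difficulty is to do this without creating rare words. We describe our subshifts by maps between finite graphs, in the spirit of \cite{GM06}. The graphs are subdivisions of a circle. The letters that make the lifts minimal are written only at the point $0$, while most of the mass stays near $1/2$.

\subsection{Walks on a circle}
Fix a finite alphabet $C$ with at least two letters, and call one letter $\bl\in C$ the \emph{blank}. For even $N\geq6$, divide $\R/\Z$ into the \emph{cells} $[i/N,(i+1)/N]$. The two cells containing $0$ are \emph{critical}. Let $G(N)$ be the following directed graph. Its vertices are the endpoints of the cells. For every cell $J$ and every ordered pair $(x,x')$ of endpoints of $J$, possibly equal, there is one edge from $x$ to $x'$, which is said to lie in $J$. Thus each cell carries four edges, two of which are loops.

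A \emph{walk} of length $t\geq1$ is a string $e_1c_1e_2\dots c_{t-1}e_t$, where $e_1,\dots,e_t$ is a directed path, $c_i\in C$, and $c_i=\bl$ unless $e_i$ ends at $0$. A \emph{link} is a walk of length $2$. If a walk $\gamma$ ends where $\gamma'$ starts, their \emph{join} is the walk $\gamma\bl\gamma'$.

A walk is \emph{$m$-balanced} if the following holds whenever $i=t$ or $e_i$ lies in a non-critical cell: deleting the blanks from $c_1\dots c_{i-1}$ leaves a possibly empty concatenation of words $c^m$, $c\in C$. Joins of $m$-balanced walks are $m$-balanced. Put $L(m)=131\,m\,\#C$.

\begin{lem}\label{l:walks}
Let $S$ be an arc made up of cells, or the whole circle, and let $x,x'$ be vertices in $S$. For each cell $J\subseteq S$, fix an integer $n_J\geq L(m)$ and a loop $o_J$ in $J$. Then there is an $m$-balanced walk from $x$ to $x'$ which uses only cells of $S$, contains every link whose edges lie in cells of $S$, and has exactly $n_J$ edges in each $J\subseteq S$. All but at most $L(m)$ of these $n_J$ edges equal $o_J$.
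\end{lem}

\begin{proof}
Let $y$ be a vertex in $S$. There are at most $16\,\#C$ links $ece'$ in $S$ with middle vertex $y$. For each of them take $m$ consecutive copies of the closed walk $\bar e\,\bl\,e\,c\,e'\,\bl\,\bar e'$, where a bar denotes the reversed edge in the same cell. Join all of these to a closed walk $\gamma_y$ at $y$. It has at most $64m\,\#C$ edges, all in cells containing $y$. It is $m$-balanced: for $y\neq0$ all its letters are blank, and for $y=0$ only the condition at $i=t$ has to be checked.

Choose a path in $S$ from $x$ to $x'$ that visits all vertices of $S$ and uses each cell at most three times. Insert each $\gamma_y$ at one visit to $y$, and join the pieces. The result is $m$-balanced, contains all required links, and has at most $128m\,\#C+3\leq L(m)$ edges in each cell. Replacing a link $o_J\bl o_J$ by $o_J\bl o_J\bl o_J$ preserves balance and destroys no link. We repeat this until the numbers $n_J$ are reached.
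\end{proof}

\subsection{Construction of Toeplitz subshifts}
Consider graphs $G_k=G(N_k)$ and integers $q_k\geq2$, indexed by \emph{levels} $k\geq0$. Given $0=k_1<k_2<\dots$, we group the levels into \emph{stages} $K_j=\{k_j,\dots,k_{j+1}-1\}$ and call $k_{j+1}-1$ the \emph{top level} of $K_j$. Let $m_j\in\N$. A \emph{scheme} consists of these data together with maps $\pi_k,\theta_k$ that have the following properties.
\begin{itemize}
\item[(S1)] The map $\pi_k$ sends vertices of $G_{k+1}$ to vertices of $G_k$, and $\pi_k(0)=0$. If $k\in K_j$ and $e$ is an edge of $G_{k+1}$ from $x$ to $x'$, then $\theta_k(e)$ is an $m_j$-balanced walk of length $q_k$ in $G_k$ from $\pi_k(x)$ to $\pi_k(x')$.
\item[(S2)] Every link of $G_k$ occurs in some $\theta_k(e)$.
\item[(S3)] If $k$ is the top level of $K_j$, then $\pi_k\equiv0$, and every $\theta_k(e)$ is the join of $m_{j+1}$ copies of one closed walk $\Gamma_j$, which does not depend on $e$.
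\end{itemize}
By (S1), applying $\theta_k$ to the edges of a walk and keeping its letters produces a walk again. Let $W_0(e)$ be the empty word for all edges $e$ of $G_0$, and define words over $C$ by
\[
W_{k+1}(e)=W_k(f_1)\,c_1\,W_k(f_2)\dots c_{q_k-1}W_k(f_{q_k})
\quad\text{if}\quad\theta_k(e)=f_1c_1f_2\dots c_{q_k-1}f_{q_k}.
\]
Then $|W_k(e)|=\lambda_k-1$, where $\lambda_k=q_0\cdots q_{k-1}\geq2^k$. By (S3), the word $B_j=W_{k_j}(e)$ does not depend on $e$. With $P_j=\lambda_{k_j}$ and $r=P_{j+1}/P_j$, we have
\begin{equation}\label{e:B}
B_{j+1}\ =\ B_j\,c_1\,B_j\,c_2\dots c_{r-1}B_j ,
\end{equation}
and by (S2) every letter of $C$ appears among the $c_i$.

Let $Z\subseteq C^\Z$ consist of the sequences each of whose words occurs in some $B_j$. By \eqref{e:B}, for each $z\in Z$ and each $j$ there is exactly one residue class modulo $P_j$ along which $z$ is not constant. Between consecutive positions of this class, $z$ reads $B_j$. In the same way, the $B_j$ converge to a regular one-sided Toeplitz sequence, so $Z$ is a regular Toeplitz subshift \cite[Proposition 6.5]{KJ26}. Let $\nu$ be its invariant measure. Since $B_j$ comes from a walk in $G_k$ whenever $k_j\geq k$, we have:
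\begin{equation}\label{e:links}
\begin{gathered}
\text{every word of $Z$ of length at most $\lambda_k$ occurs in}\\
\text{$W_k(e)\,c\,W_k(e')$ for some link $ece'$ of $G_k$.}
\end{gathered}
\end{equation}

To each stage $K_j$ we attach random edges $e_k$ of $G_k$, $k\in K_j$. Choose $i_k\in\{1,\dots,q_k\}$ uniformly and independently. Start from any edge $e_{k_{j+1}}$ of $G_{k_{j+1}}$ and, going downwards, let $e_k$ be the $i_k$-th edge of $\theta_k(e_{k+1})$. The indices $i_k$ select one of the $r$ copies of $B_j$ in \eqref{e:B}, uniformly at random. Put
\[
\rho_j\ =\ \PP\bigl(e_k\text{ lies in a critical cell for some }k\in K_j\bigr).
\]

\begin{lem}\label{l:coboundary}
Suppose that $\sum_j\rho_j<\infty$. Let $H$ be a finite group whose order divides $m_j$ for all large $j$, and let $\varphi:C^*\to H$ be a monoid homomorphism. Then there is a measurable map $g:Z\to H$ with $g(\sigma z)=g(z)\varphi(z_0)$ for $\nu$-almost every $z$.
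\end{lem}

\begin{proof}
Let $j$ be large. We claim that $\varphi(W_k(e)\bl)=1$ for all $k\in K_j$ and all edges $e$ of $G_k$. This holds for $k=k_j$, since $B_j\bl$ is an $m_j$-th power by (S3). Suppose it holds for some $k\in K_j$. Then $\varphi(W_k(f)c)=\varphi(\bl)^{-1}\varphi(c)$ depends only on $c$, and it is trivial for $c=\bl$. As each walk $\theta_k(e)=f_1c_1\dots f_{q_k}$ is $m_j$-balanced, we get
\begin{equation}\label{e:neutral}
\varphi\bigl(W_k(f_1)c_1\dots W_k(f_{i-1})c_{i-1}\bigr)=1
\end{equation}
whenever $i=q_k$ or $f_i$ lies in a non-critical cell. The case $i=q_k$ gives the induction step. So the claim and \eqref{e:neutral} hold throughout $K_j$.

The part of $B_{j+1}$ that precedes the selected copy of $B_j$ is a concatenation of words as in \eqref{e:neutral}, one for each $k\in K_j$, with $e=e_{k+1}$ and $i=i_k$. Its image under $\varphi$ is therefore trivial with probability at least $1-\rho_j$.

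Define $t_j(z)\in\{0,\dots,P_j-1\}$ by requiring that $z$ is not constant along $-t_j(z)-1+P_j\Z$. Modulo $P_j$ we have $t_j(\sigma z)\equiv t_j(z)+1$ and $t_{j+1}(z)\equiv t_j(z)$. In particular, $t_j$ is uniformly distributed under $\nu$. Let $g_j(z)=\varphi(z_{[-t_j(z),-1]})$. By the previous paragraph, $\nu(g_{j+1}\neq g_j)\leq\rho_j$ for large $j$. Moreover, $g_j(\sigma z)=g_j(z)\varphi(z_0)$ outside the set $\{t_j=P_j-1\}$, which has measure $1/P_j$. Both bounds are summable. By the Borel--Cantelli lemma, $g_j(z)$ is almost surely eventually constant, and the limit $g$ satisfies the required equation.
\end{proof}

\subsection{Passing to permutative lifts}
We now take for $C$ a set of words over $\cA_\kappa$, with an arbitrary element as the blank, and we choose a marker word $\omega$. There are two cases.
\begin{itemize}
\item[(I)] $C$ consists of the empty word and the letters of $\cA_\kappa$, and $\omega=01$.
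\item[(II)] $C=\cA_\kappa^{\ell-1}$ for a given $\ell\geq2$, and $\omega=0^\ell1^\ell$.
\end{itemize}
Let $\tau(c)=\omega c$ and $R=\max_{c\in C}|\tau(c)|$. Extend $\tau$ by concatenation, and let $Y\subseteq\cA_\kappa^\Z$ consist of all shifts of the sequences $\tau(z)$, $z\in Z$.

\begin{prop}\label{p:transfer}
The subshift $Y$ is strictly ergodic, with
\[
\eps_n(Y)\geq\eps_n(Z)/R\qquad\text{and}\qquad p_Y(n)\leq R\,p_Z(n).
\]
In case (II) it is a regular Toeplitz subshift. Let $h\in\cF(\kappa,\ell)$ be permutative, where $\ell\geq2$ is arbitrary in case (I). Then $\eta_h^{-1}(Y)$ is minimal. If $\sum_j\rho_j<\infty$ and $(\kappa^{\ell-1})!$ divides $m_j$ for all large $j$, then $\eta_h^{-1}(Y)$ has exactly $\kappa^{\ell-1}$ ergodic measures.
\end{prop}

\begin{proof}
Distinct occurrences of $\omega$ cannot overlap, and all words in $C$ are shorter than $\omega$. So $\omega$ occurs in $\tau(z)$ only at the beginnings of the blocks $\tau(z_n)$. Hence each $y\in Y$ has a unique representation $y=\sigma^i\tau(z)$ with $z\in Z$ and $0\leq i<|\tau(z_0)|$. This exhibits $Y$ as a tower over $Z$ with a continuous height function bounded by $R$. Thus $Y$ is strictly ergodic, and its measure $\mu$ satisfies $\mu([\tau(v)])\geq\nu([v])/R$. Every word in $\cW_n(Y)$ occurs in $\tau(v)$ for some $v\in\cW_n(Z)$, starting within the first block. This gives both inequalities.

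In case (II) all blocks have length $R$, so $\tau$ maps Toeplitz sequences in $Z$ to Toeplitz sequences. The positions of $\tau(z)$ that are not $RP_j$-periodic have density at most $1/P_j$, which gives regularity.

For minimality, let $w=\tau(B_j)\omega$. By \eqref{e:B}, we have $wcw\in\cW(Y)$, and so $\Phi_{wc}\in\cR(w)$, for all $c\in C$. In case (I), the group generated by $\cR(w)$ therefore contains $\Phi_a=\Phi_{wa}\circ\Phi_w^{-1}$ for each $a\in\cA_\kappa$. In both cases it contains $\Phi_{wv}$ for all $v\in\cA_\kappa^{\ell-1}$, and it is transitive by Proposition~\ref{p:KJ}(a). As $j$ is arbitrary, the lift is minimal by Proposition~\ref{p:KJ}(d).

For the last assertion, let $H$ be the permutation group of $\cA_\kappa^{\ell-1}$, with product $gg'=g'\circ g$. Then $\varphi(v)=\Phi_{\tau(v)}$ is a homomorphism. Take $g$ from Lemma~\ref{l:coboundary}, and for $y=\sigma^i\tau(z)$ as above put $\hat g(y)=\Phi_{\tau(z)_{[0,i-1]}}\circ g(z)$. Then
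\[
\hat g(\sigma y)\ =\ \Phi_{y_0}\circ\hat g(y)
\]
on an invariant Borel set $Y_0$ with $\mu(Y_0)=1$. On $Y_0\times\cA_\kappa^{\ell-1}$, the Borel bijection $(y,u)\mapsto(y,\hat g(y)(u))$ conjugates $\sigma\times\mathrm{Id}$ to the map $T$ of Proposition~\ref{p:KJ}(b). Every $T$-invariant measure projects to $\mu$, so it is carried by this set. The ergodic measures of $T$ are therefore exactly the images of the $\kappa^{\ell-1}$ measures $\mu\times\delta_u$.
\end{proof}

\subsection{Optimality in the general case}
In our first scheme, the cell of $e_k$ performs a random walk with mean zero and steps of order $1/N_k$. Words of length $n\approx\lambda_k$ then have mass at least of order $1/(nN_k)$. On the other hand, the total displacement has variance at most $\sum N_k^{-2}$. This is where the exponent $2$ comes from.

\begin{proof}[\textbf{Proof of Theorem~\ref{t:sharp}}]
We use case (I) for (a) and case (II) for (b), and we let $m_j=j!$. After replacing $a_n$ by $Ra_n$, Proposition~\ref{p:transfer} reduces the theorem to finding a scheme with $\sum_j\rho_j<\infty$ and $\eps_n(Z)\geq a_n$ for all large $n$.

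\smallskip\noindent\emph{Step 1: the parameters.} Put
\[
L_j=L(m_j),\qquad M_j=2^{j+3},\qquad Q_j=2^jM_jL_jm_{j+1},\qquad D_j=2^{j+1}Q_j^2 .
\]
Choose $2\leq k_2<k_3<\dots$ such that
\[
4D_j^2\sum_{n>2^{k_j-2}}na_n^2\ \leq\ M_j^{-2}\qquad(j\geq2).
\]
Let $q_k=Q_j$ at the top level of $K_j$, and $q_k=8L_j$ at its other levels. This determines the $\lambda_k$. On $K_1$, let $N_k=M_1$.

For $j\geq2$ and $k\in K_j$, put $b_k=D_j\lambda_{k-1}a_{\lambda_{k-1}}$. The intervals $(\lambda_{k-1}/2,\lambda_{k-1}]$ are disjoint, so \eqref{e:condensation} gives $\sum_{k\in K_j}b_k^2\leq M_j^{-2}$. Let $\tilde N_k=M_j$ at the top level. At the other levels let $\tilde N_k$ be the largest power of $2$ not exceeding $1/b_k$. Then $M_j\leq\tilde N_k\leq1/b_k$ and $\sum_{k\in K_j}\tilde N_k^{-2}\leq5M_j^{-2}$. Now define
\[
N_k\ =\ \min_{i\in K_j}2^{|k-i|}\tilde N_i\qquad(k\in K_j).
\]
These are powers of $2$. Consecutive ones within $K_j$ have ratio $1/2$, $1$ or $2$, and $N_k=M_j$ at the top level. Since $\sum_{i\in\Z}4^{-|i|}=5/3$, we also have
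\begin{equation}\label{e:N}
M_j\leq N_k\leq\frac1{b_k}\qquad\text{and}\qquad\sum_{k\in K_j}N_k^{-2}\leq9M_j^{-2}.
\end{equation}

\smallskip\noindent\emph{Step 2: the scheme.} At the top level of $K_j$, let $J^*$ be a cell containing $1/2$. Lemma~\ref{l:walks} gives an $m_j$-balanced closed walk $\Gamma_j$ at $0$ of length $2^jM_jL_j$, which contains all links and has exactly $L_j$ edges in each cell other than $J^*$. Define $\pi_k$ and $\theta_k$ by (S3).

At any other level $k\in K_j$, let $\pi_k$ round down to the nearest vertex of $G_k$. Given a cell $I$ of $G_{k+1}$, we assign weights $\wt(I,J)$ to the cells $J$ of $G_k$.
\begin{itemize}
\item If $N_k=N_{k+1}$, then $I$ has weight $6$ and its two neighbours have weight $1$.
\item If $N_k=2N_{k+1}$, then the two halves of $I$ have weight $3$ and the two other cells touching $I$ have weight $1$.
\item If $N_k=N_{k+1}/2$, then the cell containing $I$ has weight $6$ and the other cell touching $I$ has weight $2$.
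\end{itemize}
All remaining weights are $0$. In each case,
\begin{equation}\label{e:weights}
\sum_J\wt(I,J)=8\qquad\text{and}\qquad\sum_I\wt(I,J)=8N_{k+1}/N_k .
\end{equation}
If $J$ is drawn with probability $\wt(I,J)/8$, then the signed displacement from the midpoint of $I$ to that of $J$ has mean $0$. Its variance is $N_k^{-2}$ times $1/4$, $3/4$ or $3/16$, respectively.

The cells of positive weight form an arc $S(I)$, which contains the images of the endpoints of $I$ under $\pi_k$. For an edge $e$ in $I$ from $x$ to $x'$, let $\theta_k(e)$ be a walk from $\pi_k(x)$ to $\pi_k(x')$ given by Lemma~\ref{l:walks}, with $m=m_j$, $S=S(I)$ and $n_J=L_j\wt(I,J)$. Its length is $8L_j=q_k$, so (S1) holds. Any two adjacent cells of $G_k$ lie in a common arc $S(I)$. Hence each link of $G_k$ occurs in $\theta_k(e)$ for all edges $e$ in a suitable cell $I$. In particular, (S2) holds.

\smallskip\noindent\emph{Step 3: the probabilities $\rho_j$.} Let $j\geq2$, and let $J_k$ be the cell of the random edge $e_k$. At the top level, $\PP(J_k\neq J^*)\leq2^{-j}$. Below it, given the choices at higher levels, $J_k$ has distribution $\wt(J_{k+1},\cdot)/8$. The accumulated signed displacement of the midpoints is thus a martingale as $k$ decreases. By \eqref{e:N}, its variance is at most $9M_j^{-2}$. Getting from $J^*$ to a critical cell requires a displacement of absolute value more than $1/4$. Doob's maximal inequality yields
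\[
\rho_j\ \leq\ 2^{-j}+144\,M_j^{-2},
\]
which is summable.

\smallskip\noindent\emph{Step 4: the masses of words.} For $k\in K_j$ and every cell $J$ of $G_k$, we have
\[
\PP(J_k=J)\ \geq\ 2^{-j}/N_k .
\]
This holds at the top level by the choice of $\Gamma_j$, and it propagates downwards by \eqref{e:weights}.

Let $j\geq2$ and $k\in K_j$, and let $ece'$ be a link of $G_k$. If $k$ is not the top level, choose a cell $I$ for this link as in Step~2. The word $B_{j+1}$ is built from $P_{j+1}/\lambda_{k+1}$ words $W_{k+1}(f)$, and the proportion of these with $f$ in $I$ is $\PP(J_{k+1}=I)$. Therefore
\[
\nu\bigl([W_k(e)cW_k(e')]\bigr)\ \geq\ \frac{2^{-j}}{N_{k+1}\lambda_{k+1}}\ \geq\ \frac{2^{-j-1}}{N_k\lambda_{k+1}} .
\]
At the top level the link occurs in $\Gamma_j$, so the mass is at least $1/\lambda_{k+1}$ and the final bound holds as well. Since $\lambda_{k+1}\leq Q_j^2\lambda_{k-1}$, we conclude from \eqref{e:links} and \eqref{e:N} that
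\[
\eps_n(Z)\ \geq\ \frac1{D_jN_k\lambda_{k-1}}\ \geq\ \frac{b_k}{D_j\lambda_{k-1}}\ =\ a_{\lambda_{k-1}}\ \geq\ a_n
\]
whenever $\lambda_{k-1}<n\leq\lambda_k$. These ranges cover all large $n$.
\end{proof}

By Proposition~\ref{p:KJ}(c), the lifts just constructed satisfy $\eps_n(\mu_X)\geq\kappa^{1-\ell}a_n$ for large $n$. Hence \eqref{e:square} is also the optimal threshold, in the sense of Corollary~\ref{c:dichotomy}, for the unique ergodicity of general minimal subshifts.

\subsection{Optimality under linear complexity}
To keep the complexity linear, we use a fixed graph and replace the random walk by a strong drift towards $1/2$.

\begin{proof}[\textbf{Proof of Theorem~\ref{t:sharp_linear}}]
We use case (II). Choose $d\geq2$ with $(d+1)/(d-1)<\beta$. Let $\alpha=1/(d-1)$, $m=(\kappa^{\ell-1})!$, $L=L(m)$ and $N=2d+2$, and put
\[
N_k=N,\qquad m_j=m,\qquad k_j=2^j-2,\qquad q_k=mNL\,\lceil(k+1)^\alpha\rceil .
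\]
For $0\leq i\leq d$, say that the cells $\frac12\pm[\frac iN,\frac{i+1}N]$ and their edges have \emph{depth} $i$. The critical cells are those of depth $d$. Let $S_i$ be the union of the cells of depth at most $i$; this is the whole circle for $i\geq d$. Fix a loop $o$ at $1/2$, and let $J^*$ be its cell.

We apply Lemma~\ref{l:walks} with $o_{J^*}=o$ and with $n_J=L$ for $J\neq J^*$, using $n_{J^*}$ to adjust the length. At the top level $k$ of $K_j$, we take for $S$ the whole circle and obtain a closed walk $\Gamma_j$ at $0$ of length $q_k/m$. We then define $\pi_k$ and $\theta_k$ by (S3). At the other levels, $\pi_k$ is the identity, and for $e$ of depth $i$ we take $S=S_{i+1}$ to obtain $\theta_k(e)$ of length $q_k$. Then (S1)--(S3) hold, and
\begin{equation}\label{e:few}
\text{each walk $\theta_k(e)$ has at most $mNL$ edges different from $o$.}
\end{equation}

By \eqref{e:few}, the probability that $e_k\neq o$, given the choices at higher levels, is at most $(k+1)^{-\alpha}$. Within a stage, the depth increases by at most one from $e_{k+1}$ to $e_k$. Suppose that the edge at the top level of $K_j$ is $o$ and that $e_k$ has depth $d$. Then the levels $k,\dots,k+d-1$ belong to $K_j$, and $e_k,\dots,e_{k+d-1}$ all differ from $o$. Hence
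\[
\rho_j\ \leq\ 2^{-\alpha j}+\sum_{k\in K_j}(k+1)^{-\alpha d},
\]
and $\sum_j\rho_j<\infty$ because $\alpha d>1$.

Next, for each edge $e$ of $G_{k+d}$, the walk $\theta_k\circ\dots\circ\theta_{k+d-1}(e)$ contains all links of $G_k$. If one of $k,\dots,k+d-1$ is a top level, this follows from (S2) and (S3). Otherwise, the walk obtained after $i$ steps contains all links in $S_i$, by induction on $i$. By \eqref{e:links}, we get $\eps_{\lambda_k}(Z)\geq1/\lambda_{k+d}$. For $\lambda_{k-1}<n\leq\lambda_k$, this gives
\[
n\,\eps_n(Z)\ \geq\ \frac1{q_{k-1}\cdots q_{k+d-1}}\ \geq\ c_0\,k^{-(d+1)/(d-1)}
\]
with a constant $c_0>0$. As $k\leq1+\log_2n$, we obtain $\eps_n(Z)\geq R/(n(\log n)^\beta)$ for all large $n$.

It remains to bound the complexity. Let $\lambda_k<n\leq\lambda_{k+1}$. By \eqref{e:links}, each word in $\cW_n(Z)$ occurs in one of at most $16N\,\#C$ words $W_{k+1}(e)cW_{k+1}(e')\bl$. Such a word consists of $2q_k$ blocks of length $\lambda_k$. Since $o$ is always followed by a blank, \eqref{e:few} shows that all but at most $2mNL$ of these blocks equal $W_k(o)\bl$. At most $2mNL(n+\lambda_k)$ windows of length $n$ meet an exceptional block, and the other windows show at most $\lambda_k$ different words. Thus $p_Z(n)=O(n)$, and Proposition~\ref{p:transfer} completes the proof.
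\end{proof}

\end{document}
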